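\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{extTheorem}{Theorem}
\newtheorem*{definition}{Definition}

\title[A Short Proof of Kummer Rigidity]{A Short Proof of Kummer Rigidity for Hyperk\"ahler Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jang proved that a positive entropy automorphism of a projective hyperk\"ahler manifold is a Kummer example whenever the volume has maximal entropy. We give a short proof, which does not need projectivity.

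Uniqueness of the singular Ricci-flat metric $\omega$ in a suitable class forces a linear relation between $\omega$ and its pullbacks by the automorphism and its inverse. Poincar\'e recurrence then shows that $\omega$ is flat and, together with a Hartogs extension, that its flat charts extend to all of $\C^{2n}$. The torus comes from Bieberbach's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rigidity of holomorphic automorphisms $f\colon X\to X$ of hyperk\"ahler manifolds. Here a compact K\"ahler manifold $X$ is called \emph{hyperk\"ahler} if it is simply connected and its holomorphic 2-forms are the multiples of one nowhere degenerate form $\Omega$. We write $\dim_\C X=2n$, and scale $\Omega$ so that the \emph{volume measure} $\vol=(\Omega\wedge\overline{\Omega})^n$ has mass one. The form $f^\ast\vol$ is a constant multiple of $\vol$ with the same mass, so $\vol$ is $f$-invariant.

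\subsection{Kummer Examples}

The automorphisms that come from tori are singled out by the following notion of Cantat and Dupont \cite[Definition 1.3]{CD}, in the form used by Jang \cite{Jang}.

\begin{definition}[Kummer Example]
We call $(X,f)$ a \emph{Kummer example} if there are an orbifold $Y$, a bimeromorphic morphism $\phi\colon X\to Y$, a finite orbifold cover $\pi\colon\T\to Y$ by a complex torus, and automorphisms $\widetilde f$ of $Y$ and $A$ of $\T$ with
\[\phi\circ f=\widetilde f\circ\phi\quad\text{and}\quad\pi\circ A=\widetilde f\circ\pi.\]
\end{definition}

\subsection{Statement of the Result}

For projective surfaces \cite{CD} and for K3 surfaces \cite{FT}, an automorphism of positive entropy is a Kummer example as soon as its measure of maximal entropy is absolutely continuous. In higher dimensions one has the following.

\begin{theorem}
\label{thm:main}
Let $f$ be a holomorphic automorphism of a hyperk\"ahler manifold $X$ of dimension $2n$, and suppose that $h_{\vol}(f)=\htop(f)>0$. Then $(X,f)$ is a Kummer example.

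More precisely, there are a torus $\T=\C^{2n}/\Lambda$, a finite group $\Gamma$ of affine automorphisms of $\T$ acting freely in codimension one, a bimeromorphic morphism $\phi\colon X\to\T/\Gamma$, and a hyperbolic affine automorphism $A$ of $\T$ normalizing $\Gamma$, such that $\phi\circ f=\widetilde f\circ\phi$ for the automorphism $\widetilde f$ of $\T/\Gamma$ induced by $A$. If $X$ is projective, then so are $\T$ and $\T/\Gamma$, and $\phi$ is a birational morphism.
\end{theorem}

For projective $X$ this is the main result of Jang \cite[Theorem 1]{Jang}, where the morphism $\phi$ is called a normalization. We know of no other proof for $n\geq2$.

\subsection{A Model Example}

Let $C$ be an elliptic curve, and let a matrix in $\mathrm{SL}(2,\Z)$ with eigenvalues $\lambda^{\pm1/2}$, $\lambda>1$, act on $S=C\times C$. It induces an automorphism of the generalized Kummer variety $X$, which resolves the quotient of $\T=\{t\in S^{n+1}:\sum t_i=0\}$ by the symmetric group. In suitable linear coordinates $(z,w)\in\C^n\times\C^n$, the induced map of $\T$ is
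\begin{equation}
\label{eqn:L}
L(z,w)=(\lambda^{1/2}z,\lambda^{-1/2}w),
\end{equation}
and the Euclidean form $\omega$ satisfies $L^\ast\omega+(L^{-1})^\ast\omega=(\lambda+\lambda^{-1})\omega$. Our proof recovers first this relation, then the coordinates $(z,w)$, and finally the map $\C^{2n}\dashrightarrow X$.

\subsection{Outline of the Proof}

As in \cite{FT} and \cite{Jang}, we study the singular Ricci-flat metric $\omega$ whose class is the sum of the expanded and contracted eigenclasses of $f^\ast$, and show that it is flat. No result of those two papers is used.

\subsubsection{A linear relation}
The current $(f^\ast\omega+(f^{-1})^\ast\omega)/(\lambda+\lambda^{-1})$ lies in the class of $\omega$. Ruelle's inequality forces it to have the same volume form, so it \emph{equals} $\omega$. The splitting of $\omega$ into an expanded and a contracted part follows by linear algebra.

The idea of playing entropy against cohomology through convexity is due to Filip and Tosatti \cite[\S3.1]{FT}, and was carried to higher dimensions in \cite[\S3]{Jang}. Both papers estimate a trace. We estimate a determinant, which lets uniqueness for the Monge--Amp\`ere equation finish the argument. This removes the approximating metrics, the theory of the Green measure, and the computation of the Lyapunov exponents.

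\subsubsection{Flatness}
A continuous function that $f$ multiplies by a positive constant other than $1$ must vanish. Applied to the norms of a few tensors, this shows that $\omega$ is locally a product, and then that it is flat. Killing invariant tensors in this way is a familiar device for Anosov systems \cite{Kanai,BFL}. Here it replaces the study of stable manifolds and their holonomy in \cite[\S4]{Jang}.

\subsubsection{The torus}
Recurrence extends a flat chart along almost every stable and unstable direction, and a Hartogs-type theorem extends it to a map $\C^{2n}\dashrightarrow X$. The Euclidean symmetries of this map form a crystallographic group. Obtaining the torus from such symmetries follows the approach of Berteloot and Loeb \cite{BL} to Latt\`es maps.

In \cite[\S5]{Jang}, one instead contracts a subvariety of $X$ by the basepoint-free theorem and applies the uniformization theorem for klt varieties of \cite{GKP}. The contraction is where projectivity enters there; see \cite{Philippe,HX} for recent K\"ahler versions of it. We need nothing from the minimal model program.

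\subsection{The Entropy Hypothesis}

The equality $h_{\vol}(f)=\htop(f)$ is used once, in Proposition \ref{prop:relation}. We use neither ergodicity nor uniqueness of the measure of maximal entropy. Like \cite{Jang}, we do not treat the weaker hypothesis that this measure is absolutely continuous.

\subsection{Contents of the Paper}
Section \ref{sec:prelim} introduces the metric $\omega$. Section \ref{sec:metric} proves the linear relation. Section \ref{sec:directions} constructs the flat charts and extends them. Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Throughout, $(X,f)$ satisfies the hypotheses of that theorem.

\section{Preliminaries on the Metric and the Dynamics}
\label{sec:prelim}

\subsection{The Eigenclasses}

Let $\lambda=e^h$ be the spectral radius of $f^\ast$ on $H^{1,1}(X,\R)$. Oguiso's formula \cite[Theorem 1.1]{Oguiso}, valid for every automorphism of a hyperk\"ahler manifold, states that
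\begin{equation}
\label{eqn:oguiso}
\htop(f)=nh.
\end{equation}
Thus $\lambda>1$. As $\htop(f^{-1})=\htop(f)$, the spectral radius of $(f^{-1})^\ast$ is also $\lambda$.

\begin{lemma}
\label{lem:class}
There is a nef class $\alpha\in H^{1,1}(X,\R)$ with $\int_X\alpha^{2n}=1$ and
\[f^\ast\alpha+(f^{-1})^\ast\alpha=(\lambda+\lambda^{-1})\alpha.\]
\end{lemma}
\begin{proof}
The nef cone is closed, convex and $f^\ast$-invariant, has nonempty interior, and contains no line. The Perron--Frobenius theorem for such cones \cite{Birkhoff} gives nonzero nef classes $\eta_\pm$ with $f^\ast\eta_\pm=\lambda^{\pm1}\eta_\pm$.

The Beauville--Bogomolov--Fujiki form $q$ has signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\R)$, is positive on K\"ahler classes, and satisfies $\int_X\beta^{2n}=c\,q(\beta)^n$ for a constant $c>0$ \cite[\S23]{GHJ}. The classes $\eta_\pm$ are not proportional and lie in the same half of the cone $\{q\geq0\}$, so $q(\eta_++\eta_-)>0$. Take for $\alpha$ a suitable positive multiple of $\eta_++\eta_-$.
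\end{proof}

\subsection{The Singular Ricci-flat Metric}

Call a closed positive $(1,1)$-current $T$ on $X$ \emph{tame} if it is smooth outside a proper analytic subset. We then write $T^{2n}$ for its pointwise top power there, extended by zero. We use the following extension of the Calabi--Yau theorem.

\begin{extTheorem}[Boucksom--Eyssidieux--Guedj--Zeriahi \cite{BEGZ}]
Let $\alpha$ be a nef class with $\int_X\alpha^{2n}=1$. Every tame current $T\in\alpha$ has $\int_XT^{2n}\leq1$, and exactly one has $T^{2n}=\vol$.
\end{extTheorem}

To match this with the source, note that $\alpha$ is big of volume one (\cite[Theorem 0.5]{DP}, \cite[Theorem 4.1]{Boucksom}) and that $T^{2n}$ is the non-pluripolar product. The inequality is in \cite[\S1]{BEGZ}. Existence and uniqueness are Theorem A there, and tameness of the solution is Theorem C.

From now on, $\omega$ is the tame current with $\omega^{2n}=\vol$ in the class $\alpha$ of Lemma \ref{lem:class}. It is a K\"ahler metric on any open set where it is smooth.

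\subsection{Recurrence and Entropy}

A point is \emph{recurrent} for an automorphism if its orbit enters each of its neighborhoods at infinitely many positive times and at infinitely many negative times. By Poincar\'e's theorem, $\vol$-almost every point is recurrent. This lets us write Ruelle's inequality in the singular metric.

\begin{lemma}
\label{lem:ruelle}
Let $F$ be an automorphism of $X$. For almost every $x$, let $e^{s_1(x)},\dots,e^{s_{2n}(x)}$ be the singular values of the complex linear map $D_xF$ with respect to $\omega$. Then $\sum_js_j=0$ and
\[h_{\vol}(F)\leq\int_X\sum_{j=1}^{2n}|s_j|\,d\vol.\]
\end{lemma}
\begin{proof}
As $F$ preserves $\omega^{2n}=\vol$, we have $\sum s_j=0$. Hence
\[\sigma(x):=\sum|s_j(x)|=2\sum\max(s_j(x),0)=\log\|(D_xF)^\wedge\|_\omega,\]
where $(D_xF)^\wedge$ is the induced map on the full exterior algebra of the real tangent space. We may assume that $\sigma$ is integrable.

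Ruelle's inequality \cite{Ruelle} states that $h_{\vol}(F)\leq\int\chi\,d\vol$. Here
\[\chi(x)=\lim_{N\to\infty}\frac1N\log\|(D_xF^N)^\wedge\|\]
is the sum of the positive Lyapunov exponents, and the norm comes from any smooth metric on $X$. For almost every $x$, we can take this limit along return times to a neighborhood of $x$ on which that metric is comparable to $\omega$, and so we can use $\|\cdot\|_\omega$ instead. Submultiplicativity then gives $\chi(x)\leq\lim\frac1N\sum_{k=0}^{N-1}\sigma(F^kx)$. By Birkhoff's ergodic theorem, the right side has integral $\int\sigma\,d\vol$.
\end{proof}

\section{Analysis on the Singular Metric}
\label{sec:metric}

In this section we show that $\omega$ satisfies the same linear relation as its class, and split it accordingly.

\subsection{The Linear Relation}

\begin{proposition}
\label{prop:relation}
We have $f^\ast\omega+(f^{-1})^\ast\omega=(\lambda+\lambda^{-1})\omega$.
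\end{proposition}
\begin{proof}
By Lemma \ref{lem:class},
\[\omega'=\frac{f^\ast\omega+(f^{-1})^\ast\omega}{2\cosh h}\]
is a tame current in $\alpha$. By uniqueness, it suffices to show that $(\omega')^{2n}=\vol$. Write $(f^\ast\omega')^{2n}=\rho\,\vol$, so that $\int\rho\,d\vol=\int(\omega')^{2n}\leq1$.

Let $s_j$ be as in Lemma \ref{lem:ruelle} for $F=f^2$. Since $f^\ast\omega'=(F^\ast\omega+\omega)/(2\cosh h)$ and $\sum s_j=0$,
\[\rho=\prod_{j=1}^{2n}\frac{e^{2s_j}+1}{2\cosh h}=\prod_{j=1}^{2n}\frac{\cosh|s_j|}{\cosh h}.\]
The convex function $\log\cosh$ lies above its tangent line at $h$. Therefore
\begin{align*}
\int_X\log\rho\,d\vol&\geq\tanh(h)\int_X\sum_{j=1}^{2n}\bigl(|s_j|-h\bigr)\,d\vol\\
&\geq\tanh(h)\bigl(h_{\vol}(f^2)-2nh\bigr)=0,
\end{align*}
by Lemma \ref{lem:ruelle}, the entropy hypothesis and \eqref{eqn:oguiso}. So the nonnegative function $\rho-1-\log\rho$ has integral at most $0$, and $\rho=1$ almost everywhere. As $\vol$ is $f$-invariant, $(\omega')^{2n}=\vol$.
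\end{proof}

\subsection{Splitting the Metric}

Define closed real $(1,1)$-currents
\[\omega_\pm=\frac{(f^{\pm1})^\ast\omega-\lambda^{-1}\omega}{\lambda-\lambda^{-1}}.\]
Proposition \ref{prop:relation} says precisely that
\begin{equation}
\label{eqn:split}
\omega=\omega_++\omega_-\quad\text{and}\quad f^\ast\omega_\pm=\lambda^{\pm1}\omega_\pm.
\end{equation}
Both currents are smooth outside a proper analytic subset $Z$. By \eqref{eqn:split} they are smooth on
\[U=X\setminus\bigcap_{k\in\Z}f^k(Z).\]
This is an $f$-invariant open set whose complement is a proper analytic subset. In particular $U$ is connected, and $\omega$ is a K\"ahler metric on it.

\begin{corollary}
\label{cor:split}
\begin{enumerate}[(a)]
\item On $U$, the forms $\omega_\pm$ are semipositive of rank $n$.
\item The current $\omega$ has continuous local potentials on all of $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
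(a) Let $a_1,\dots,a_{2n}$ be the eigenvalues of $\omega_+$ relative to $\omega$ at a point of $U$. Pulling back $\omega^{2n}=\vol$ by $f^N$ gives $(\lambda^N\omega_++\lambda^{-N}\omega_-)^{2n}=\omega^{2n}$, that is,
\[\prod_{j=1}^{2n}(a_jt+1-a_j)=t^n\qquad\text{for }t=\lambda^{2N},\ N\in\Z.\]
This is then an identity of polynomials in $t$. So $n$ of the $a_j$ equal $1$, and the others equal $0$.

(b) We use the usual series for a Green potential (cf.\ \cite{Cantat,DS}). As $\omega_+$ is a difference of closed positive currents, $\omega_+=\theta+\ddbar\varphi$ with $\theta$ smooth and $\varphi\in L^1(\vol)$. The function $u=\varphi-\lambda^{-1}\varphi\circ f$ is smooth, because $\ddbar u=\lambda^{-1}f^\ast\theta-\theta$ is. Now
\[\varphi=\sum_{k=0}^{N-1}\lambda^{-k}u\circ f^k+\lambda^{-N}\varphi\circ f^N.\]
As $N\to\infty$ the sum converges uniformly, and the last term tends to $0$ in $L^1$ since $f$ preserves $\vol$. So $\varphi$ agrees almost everywhere with a continuous function. The same argument with $f^{-1}$ applies to $\omega_-$.
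\end{proof}

\section{Stable and Unstable Directions}
\label{sec:directions}

On $U$, put $E^+=\ker\omega_-$ and $E^-=\ker\omega_+$. By Corollary \ref{cor:split}(a) and \eqref{eqn:split}, $TU=E^+\oplus E^-$ is a smooth, orthogonal, $f$-invariant splitting into complex subbundles of rank $n$, and $Df$ multiplies lengths in $E^\pm$ by $\lambda^{\pm1/2}$. We show that this structure is locally that of the model example, and then extend the local charts.

\subsection{Flatness}

Call a holomorphic map $\psi$ from an open subset of $\C^n\times\C^n$ to $U$ \emph{adapted} if
\[\psi^\ast\omega_+=\ddbar|z|^2\quad\text{and}\quad\psi^\ast\omega_-=\ddbar|w|^2.\]
Such a map is a local biholomorphism, and a local isometry for the Euclidean form $\ddbar(|z|^2+|w|^2)$.

\begin{proposition}
\label{prop:flat}
The metric $\omega$ is flat on $U$, and every point of $U$ is in the image of an adapted map.
\end{proposition}
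\begin{proof}
Recurrent points are dense in $U$. Evaluating along their orbits, we see that
\begin{equation}
\label{eqn:vanish}
u\in C^0(U),\quad u\circ f=cu,\quad 0<c\neq1\quad\Longrightarrow\quad u=0.
\end{equation}

The distributions $E^\pm$ are kernels of closed 2-forms of constant rank, hence integrable. So there are local real coordinates $(x,y)\in\R^{2n}\times\R^{2n}$ in which $E^+$ is spanned by the $\partial/\partial x_i$ and $E^-$ by the $\partial/\partial y_k$. The Riemannian metric of $\omega$ is $g=g_++g_-$, where
\[g_+=\sum a_{ij}(x,y)\,dx_i\otimes dx_j,\qquad g_-=\sum b_{kl}(x,y)\,dy_k\otimes dy_l,\]
and $f^\ast g_\pm=\lambda^{\pm1}g_\pm$. Changes of such coordinates have the form $(x,y)\mapsto(x'(x),y'(y))$, and so does $f$. Hence
\[\tau=\sum\frac{\partial a_{ij}}{\partial y_k}\,dy_k\otimes dx_i\otimes dx_j\]
is a well-defined tensor on $U$, and $f^\ast\tau=\lambda\tau$. On the other hand, $\tau$ takes one argument in $E^-$ and two in $E^+$, so $|f^\ast\tau|=\lambda^{1/2}\,|\tau|\circ f$. Thus $|\tau|\circ f=\lambda^{1/2}|\tau|$, and $\tau=0$ by \eqref{eqn:vanish}. So the $a_{ij}$ do not depend on $y$. Symmetrically, the $b_{kl}$ do not depend on $x$.

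Therefore $g$ is locally a Riemannian product, and $f$ is locally a product of homotheties with ratios $\lambda^{1/2}$ and $\lambda^{-1/2}$. The curvature tensors $R_\pm$ of the two factors then satisfy $|R_\pm|\circ f=\lambda^{\mp1}|R_\pm|$. They vanish by \eqref{eqn:vanish}, so $g$ is flat.

The bundles $E^\pm$ are parallel because $g$ is a product, and the complex structure is parallel because $g$ is K\"ahler. So they are constant in normal coordinates. Near the origin, the exponential map at any point is therefore adapted, for suitable complex bases of $E^+$ and $E^-$.
\end{proof}

Let $\cH$ be the group of maps $(z,w)\mapsto(Pz+a,Qw+b)$ with $P,Q\in\mathrm U(n)$ and $a,b\in\C^n$. It is normalized by the map $L$ of \eqref{eqn:L}. We record two properties of adapted maps.
\begin{enumerate}
\item[(A1)] If $\psi,\psi'$ are adapted and $\psi(p)=\psi'(p')$, then $\psi'=\psi\circ\gamma$ near $p'$, for some $\gamma\in\cH$ with $\gamma(p')=p$.
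\item[(A2)] If $\psi$ is adapted, so are $\psi\circ\gamma$ and $f^N\circ\psi\circ L^{-N}$, for all $\gamma\in\cH$ and $N\in\Z$.
\end{enumerate}
The first holds because $\psi^{-1}\circ\psi'$ is a holomorphic local Euclidean isometry preserving the two factors. The second follows from \eqref{eqn:split}.

\subsection{Extending the Charts}

We need two facts from several complex variables.

\begin{extTheorem}[Levi; Ivashkovich \cite{Iva}]
Let $\cD\subset\C^m$ be a domain on which every holomorphic function is the restriction of an entire function. Then every holomorphic map from $\cD$ to a compact K\"ahler manifold extends to a meromorphic map on $\C^m$.
\end{extTheorem}

This is a special case of the extension of meromorphic maps to the envelope of holomorphy. For a projective target, and thus for Jang's theorem, one needs only the classical statement for meromorphic functions \cite{KS}, applied to ratios of homogeneous coordinates. The second fact goes back to Hartogs; we recall its proof. Let $B_r\subset\C^n$ be the open ball of radius $r$ about $0$.

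\begin{lemma}
\label{lem:hartogs}
Let $M\subset\C^n$ be a domain and $u$ a holomorphic function on $M\times B_r$. If $u(z,\cdot)$ extends to an entire function for all $z$ in a set of positive measure, then $u$ extends holomorphically to $M\times\C^n$.
\end{lemma}
\begin{proof}
Expand $u=\sum_\nu c_\nu(z)w^\nu$. The plurisubharmonic functions $|\nu|^{-1}\log|c_\nu|$, $\nu\neq0$, are locally uniformly bounded above by Cauchy's estimates. As $|\nu|\to\infty$ they tend to $-\infty$ on a set of positive measure, so no subsequence converges in $L^1_{\mathrm{loc}}(M)$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hormander}, they tend to $-\infty$ locally uniformly. So the series converges locally uniformly on $M\times\C^n$.
\end{proof}

\begin{proposition}
\label{prop:extend}
Every germ of an adapted map extends to a meromorphic map $\C^{2n}\dashrightarrow X$.
\end{proposition}
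\begin{proof}
After a translation, represent the germ by an injective adapted map $\psi\colon B\times B\to U$, where $B$ is a ball about $0$.

Let $p\in B\times B$ be such that $\psi(p)$ is recurrent. There are $r>0$ and integers $N$ of both signs, with $|N|$ arbitrarily large, such that $f^{-N}\psi(p)=\psi(p_N)$ and $p_N+B_r\times B_r\subset B\times B$. By (A2), the map
\[\zeta\mapsto f^N\psi(p_N+L^{-N}\zeta)\]
is adapted on $L^N(B_r\times B_r)$, and it sends $0$ to $\psi(p)$. Its domain is invariant under $\mathrm U(n)\times\mathrm U(n)$. So by (A1), the germ of $\psi$ at $p$ extends holomorphically to the box
\[p+B_{\lambda^{N/2}r}\times B_{\lambda^{-N/2}r}.\]

Keep only those $N$ for which one factor of this box contains $B$ and the other is contained in $B$; this discards finitely many $N$ for each $p$. Let $\cD$ be the union of $B\times B$ and all the remaining boxes, for all such $p$. Any nonempty intersection of two of these sets is convex and meets $B\times B$. By the identity principle, the extensions therefore glue to a holomorphic map $\cD\to X$.

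Almost every $p$ is allowed. By Fubini's theorem, the domain $\cD$ contains $\{z\}\times\C^n$ for almost every $z\in B$, and $\C^n\times\{w\}$ for almost every $w\in B$. Let $u$ be holomorphic on $\cD$. Lemma \ref{lem:hartogs} extends $u|_{B\times B}$ to $B\times\C^n$. A second application, with the factors exchanged and $M=\C^n$, extends it to $\C^n\times\C^n$. The extension agrees with $u$ on $\cD$, which is connected. So the Levi--Ivashkovich theorem applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Fix a meromorphic map $\Psi\colon\C^{2n}\dashrightarrow X$ extending an adapted germ. We construct $\T$, $\Gamma$ and $A$ from its symmetries, and obtain $\phi$ by inverting it.

\subsection{Construction of the Torus Quotient}

Let $V\subset\C^{2n}$ be the set of points where $\Psi$ is holomorphic and takes its value in $U$. The complement of $V$ is a proper analytic subset, so $V$ is connected and of full measure. The forms $\omega_\pm$ are real analytic on $U$ by Proposition \ref{prop:flat}. Hence $\Psi|_V$ is adapted, by analytic continuation.

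By Propositions \ref{prop:flat} and \ref{prop:extend} and by (A1), the adapted germs with a given value $x\in U$ extend to meromorphic maps that form a single orbit under precomposition by $\cH$. This orbit is locally constant in $x$, since adapted maps are open. As $U$ is connected, we conclude that
\begin{equation}
\label{eqn:all-germs}
\text{every adapted germ is a germ of $\Psi\circ\gamma$ for some $\gamma\in\cH$.}
\end{equation}
In particular, $\Psi(V)=U$.

Consider the group
\[G=\{\gamma\in\cH:\Psi\circ\gamma=\Psi\}.\]
It preserves $V$, and by (A1) and the identity principle it is transitive on each fiber of $\Psi|_V$. Let $O\subset V$ be a ball on which $\Psi$ is injective. Any $\gamma\in G$ fixes $O\cap\gamma^{-1}O$ pointwise, so this open set is empty unless $\gamma$ is the identity. Thus $G$ is discrete and acts freely on $V$, and $\Psi$ induces a biholomorphic isometry
\begin{equation}
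\label{eqn:iso}
V/G\xrightarrow{\ \sim\ }U.
\end{equation}
It follows that $Y=\C^{2n}/G$ has finite volume.

\begin{extTheorem}[Bieberbach; see {\cite[\S7.5]{Ratcliffe}}]
If a discrete group of isometries of $\R^m$ has a quotient of finite volume, then its translations form a lattice of rank $m$ and a subgroup of finite index.
\end{extTheorem}

Let $\Lambda$ be the group of translations in $G$. Then $\T=\C^{2n}/\Lambda$ is a complex torus, $\Gamma=G/\Lambda$ is finite, and $Y=\T/\Gamma$. Since $\omega^{2n}=\vol$, the coefficient of the $G$-invariant holomorphic form $\Psi^\ast\Omega^n$ on $V$ has constant nonzero modulus, and so is constant. The linear parts of the elements of $G$ thus have determinant one. Hence no nontrivial element fixes a hyperplane, and $\Gamma$ acts freely in codimension one.

\subsection{Construction of the Affine Map}

By (A2) and \eqref{eqn:all-germs}, $f\circ\Psi\circ L^{-1}=\Psi\circ\gamma_0$ for some $\gamma_0\in\cH$. So $A=\gamma_0\circ L$ satisfies
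\begin{equation}
\label{eqn:conj}
f\circ\Psi=\Psi\circ A.
\end{equation}
The map $A$ normalizes $\cH$. By \eqref{eqn:conj} it normalizes $G$, and hence also $\Lambda$. It therefore induces an affine automorphism of $\T$ normalizing $\Gamma$, and an automorphism $\widetilde f$ of $Y$. Its linear part is $\lambda^{1/2}P\oplus\lambda^{-1/2}Q$ with $P,Q$ unitary, so it is hyperbolic.

\subsection{Construction of the Contraction}

It remains to extend the inverse of \eqref{eqn:iso} holomorphically to $X$. The graph of $\Psi$ is $G$-invariant, so it descends to an irreducible compact analytic subset of $Y\times X$. Let $W$ be a resolution of this set that is an isomorphism over its smooth locus, with projections $p_Y\colon W\to Y$ and $p_X\colon W\to X$. They map the dense Zariski open set $W^\circ=p_Y^{-1}(V/G)$ isomorphically onto $V/G$ and $U$, respectively. In particular $p_X$ is bimeromorphic, and its fibers are connected by Zariski's main theorem.

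We claim that $p_Y$ is constant on these fibers. Fix $a\in W$. Near $p_X(a)$, write $\omega=\ddbar u$ with $u$ continuous, using Corollary \ref{cor:split}(b). Let $\zeta_0\in\C^{2n}$ lie over $p_Y(a)$. The function $|\zeta-\zeta_0|^2$ is invariant under the stabilizer of $\zeta_0$ in $G$. So it induces a continuous function $v\geq0$ near $p_Y(a)$ that vanishes only at that point.

Near $a$, the continuous function
\[u\circ p_X-v\circ p_Y\]
is pluriharmonic on $W^\circ$, because $\Psi|_V$ is adapted. Proper analytic subsets are removable for continuous pluriharmonic functions, so it is pluriharmonic in a full neighborhood of $a$. Its restriction to the fiber of $p_X$ through $a$ is a constant minus $v\circ p_Y$, and thus has a maximum at $a$. By the maximum principle on analytic sets, $v\circ p_Y$ vanishes on the fiber near $a$. So $p_Y$ is locally constant on each fiber, and the claim follows.

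As $p_X$ is a surjection of compact spaces, $p_Y=\phi\circ p_X$ for a continuous map $\phi\colon X\to Y$. On $U$ this map is the inverse of \eqref{eqn:iso}. By Riemann's extension theorem it is holomorphic on $X$, so it is a bimeromorphic morphism. By \eqref{eqn:conj}, we have $\phi\circ f=\widetilde f\circ\phi$ on $U$, and hence on $X$.

Finally, suppose that $X$ is projective. Then $\T$ carries $2n$ algebraically independent meromorphic functions, so it is an abelian variety. Its finite quotient $Y$ is projective, and $\phi$ is algebraic by Chow's theorem. This proves Theorem \ref{thm:main}.\qed

\begin{thebibliography}{BEGZ10}

\bibitem[BFL92]{BFL}
Y.~Benoist, P.~Foulon, and F.~Labourie, \emph{Flots d'Anosov \`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. \textbf{5} (1992), 33--74.

\bibitem[BL01]{BL}
F.~Berteloot and J.-J.~Loeb, \emph{Une caract\'erisation g\'eom\'etrique des exemples de Latt\`es de $\mathbb{P}^k$}, Bull. Soc. Math. France \textbf{129} (2001), 175--188.

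\bibitem[Bir67]{Birkhoff}
G.~Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly \textbf{74} (1967), 274--276.

\bibitem[Bou02]{Boucksom}
S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem[BEGZ10]{BEGZ}
S.~Boucksom, P.~Eyssidieux, V.~Guedj, and A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[Can01]{Cantat}
S.~Cantat, \emph{Dynamique des automorphismes des surfaces K3}, Acta Math. \textbf{187} (2001), 1--57.

\bibitem[CD20]{CD}
S.~Cantat and C.~Dupont, \emph{Automorphisms of surfaces: Kummer rigidity and measure of maximal entropy}, J. Eur. Math. Soc. \textbf{22} (2020), 1289--1351.

\bibitem[DP04]{DP}
J.-P.~Demailly and M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274.

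\bibitem[DS05]{DS}
T.-C.~Dinh and N.~Sibony, \emph{Green currents for holomorphic automorphisms of compact K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{18} (2005), 291--312.

\bibitem[FT21]{FT}
S.~Filip and V.~Tosatti, \emph{Kummer rigidity for K3 surface automorphisms via Ricci-flat metrics}, Amer. J. Math. \textbf{143} (2021), 1431--1462.

\bibitem[GKP16]{GKP}
D.~Greb, S.~Kebekus, and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016), 1965--2004.

\bibitem[GHJ03]{GHJ}
M.~Gross, D.~Huybrechts, and D.~Joyce, \emph{Calabi--Yau Manifolds and Related Geometries}, Universitext, Springer, 2003.

\bibitem[HX26]{HX}
C.~Hacon and L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[H\"or90]{Hormander}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

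\bibitem[Iva92]{Iva}
S.~Ivashkovich, \emph{The Hartogs-type extension theorem for meromorphic maps into compact K\"ahler manifolds}, Invent. Math. \textbf{109} (1992), 47--54.

\bibitem[Jan21]{Jang}
S.~Jang, \emph{Kummer rigidity for hyperk\"ahler automorphisms}, arXiv:2109.06722.

\bibitem[KS67]{KS}
J.~Kajiwara and E.~Sakai, \emph{Generalization of Levi--Oka's theorem concerning meromorphic functions}, Nagoya Math. J. \textbf{29} (1967), 75--84.

\bibitem[Kan88]{Kanai}
M.~Kanai, \emph{Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 215--239.

\bibitem[Ogu09]{Oguiso}
K.~Oguiso, \emph{A remark on dynamical degrees of automorphisms of hyperk\"ahler manifolds}, Manuscripta Math. \textbf{130} (2009), 101--111.

\bibitem[Phi26]{Philippe}
B.~Philippe, \emph{A note on the transcendental basepoint-free conjecture for Calabi--Yau manifolds}, arXiv:2606.30046.

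\bibitem[Rat06]{Ratcliffe}
J.~G.~Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem[Rue78]{Ruelle}
D.~Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\end{thebibliography}

\end{document}
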